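\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\NC}{\QQ\langle X_n\rangle}
\newcommand{\Pol}{\QQ[Y_n]}
\newcommand{\HH}{\mathcal{H}_n}
\newcommand{\Ap}{\mathcal{A}'_n}
\newcommand{\Sym}{\mathit{Sym}_n}
\newcommand{\NCSym}{\mathit{NCSym}_n}
\newcommand{\MHar}{\mathit{MHar}_n}
\newcommand{\NCHar}{\mathit{NCHar}_n}
\newcommand{\frob}{\mathcal{F}rob_{\Sn}}

\begin{document}

\title[The characters of the noncommutative harmonics]
{A direct computation of the characters of the noncommutative harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formulas of Briand, Rosas
and Zabrocki for the graded Frobenius characteristics of the two spaces
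of noncommutative harmonics of the symmetric group. One formula comes
from conjugating the Hausdorff derivatives into ordinary derivatives,
and the other from splitting off the last letter of a word. No
noncommutative Chevalley decomposition is needed. The same conjugation
gives the Frobenius series of the enveloping algebra of the derived
free Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Chevalley \cite{C}, the graded character of the harmonic
polynomials of the symmetric group $\Sn$ is that of the whole polynomial
ring, divided by the Hilbert series of the invariants.

In noncommuting variables the study of the invariants goes back to Wolf
\cite{W}. Bergeron, Reutenauer, Rosas and Zabrocki \cite{BRRZ} defined
two spaces of harmonics in this setting, and proved an analogue of
Chevalley's decomposition for each. They obtained the first through the
free Lie algebra, and the second through Wolf's free generators and the
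one-sided ideal that these generate. Briand, Rosas and Zabrocki
\cite[Theorem 3]{BRZ} then found the graded Frobenius characteristics of
both spaces. Their deduction is brief because its substance lies in the
two decompositions \cite[Theorems 6.8 and 8.8]{BRRZ}.

Here we compute both characteristics from the definitions. The first
decomposition is replaced by a commutator identity
(Lemma~\ref{exchange}), and the second by a recursion on the degree
(Lemma~\ref{recursion}). We use no Lie polynomials, no
Poincar\'e--Birkhoff--Witt theorem, no order on words, and no freeness
theorem for noncommutative invariants or ideals. The proof is complete
at the end of Section~2. The last two sections recover, as consequences
of Lemma~\ref{exchange}, two further theorems of \cite{BRZ} and an
isomorphism of Drensky \cite{D}.

Both lemmas have relatives. Noncommutative Taylor expansions, obtained
one variable at a time, are a known way to analyse the Hausdorff
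derivatives without Lie theory; see Drensky and Holtkamp
\cite[Proposition 2.1]{DH} and the work cited there.
Lemma~\ref{exchange} is an operator form of such an expansion that
treats all variables at once. Its mechanism is familiar from Hopf
algebras, where it underlies the normal basis theorem of Doi and
Takeuchi for cleft comodule algebras \cite{DT}. Lemma~\ref{recursion}
is a counterpart for modules of the first-return decomposition of walks.
Bergeron-Brlek, Hohlweg and Zabrocki \cite[Section 3]{BHZ} used that
decomposition to count the free generators of algebras of invariants,
whose existence is the theorem of Lane and Kharchenko \cite{K}.
Orthogonality is applied to these algebras in \cite{CPT}.

We now fix the notation. Let $\NC$ be the algebra of polynomials in
noncommuting variables $x_1,\dots,x_n$, and $\Pol$ the algebra of
polynomials in commuting variables $y_1,\dots,y_n$. The group $\Sn$
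permutes the variables, with invariants $\NCSym$ and $\Sym$
respectively. A superscript $+$ selects the invariants with zero
constant term.

Write $D_i=\partial/\partial y_i$. The \emph{Hausdorff derivative}
$\partial_i$ is the derivation of $\NC$ with
$\partial_ix_j=\delta_{ij}$. The \emph{twisted derivative} $d_i$ is the
linear map with $d_i(x_jw)=\delta_{ij}w$ for every word $w$, and
$d_i1=0$. The classical harmonics and their two analogues are
\begin{align*}
\HH&=\{g\in\Pol:\ p(D)g=0\text{ for all }p\in\Sym^+\},\\
\MHar&=\{f\in\NC:\ p(\partial)f=0\text{ for all }p\in\NCSym^+\},\\
\NCHar&=\{f\in\NC:\ p(d)f=0\text{ for all }p\in\NCSym^+\}.
\end{align*}
It is enough to take $p$ homogeneous, and the resulting operators commute
with $\Sn$. All three spaces are therefore graded $\Sn$--modules.

Besides the basic facts on symmetric functions and characters in
\cite[Chapter I]{M}, we need only the classical commutative theorem. For
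completeness we recall its standard proof, whose first half is due to
Artin \cite{A}.

\begin{prop}[Chevalley, \cite{C}]\label{chevalley}
As graded $\Sn$--modules, $\Pol\simeq\Sym\otimes\HH$.
\end{prop}

\begin{proof}
Let $B_k\subseteq\Pol$ be the ring of polynomials symmetric in
$y_1,\dots,y_k$. The ring $B_{k-1}$ is generated by $y_k,\dots,y_n$ and
the power sums of $y_1,\dots,y_{k-1}$, so $B_{k-1}=B_k[y_k]$. Now $y_k$
is a root of $(t-y_1)\cdots(t-y_k)\in B_k[t]$, and any polynomial in
$B_k[t]$ that vanishes at $y_k$ vanishes at all of $y_1,\dots,y_k$.
Hence $1,y_k,\dots,y_k^{k-1}$ is a basis of $B_{k-1}$ over $B_k$. It
follows that $\Pol=B_1$ has a basis of monomials over $\Sym=B_n$. So
$\Pol$ and $\Sym\otimes(\Pol/I)$ have the same graded dimension, where
$I$ is the ideal generated by $\Sym^+$.

The space $\HH$ is the orthogonal complement of $I$ for the positive
definite form $(f,g)\mapsto(f(D)g)(0)$, so $\Pol=\HH\oplus I$. The
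equivariant multiplication map $\Sym\otimes\HH\to\Pol$ is then onto by
induction on the degree, and bijective by dimension.
\end{proof}

\section{The Frobenius characteristic of the two spaces of harmonics}

The plan is to show that the character of each space of harmonics is the
character of $\NC$ times a series that does not depend on the
permutation.

For a graded $\Sn$--module $M=\bigoplus_{r\ge0}M_r$ and a permutation
$\sigma$ of cycle type $\lambda(\sigma)$, put
\[
\chi_\sigma(M)=\sum_{r\ge0}\operatorname{tr}(\sigma|M_r)\,q^r,
\qquad
\frob(M)=\frac1{n!}\sum_{\sigma\in\Sn}
\chi_\sigma(M)\,p_{\lambda(\sigma)}[X].
\]
Here $p_\lambda$ is a power sum symmetric function, and $h_\lambda$ will
denote a complete homogeneous one. The series $\chi_\sigma$ is
multiplicative on tensor products. As in \cite{BRZ}, set
\[
(q;q)_k=\prod_{j=1}^k(1-q^j),\qquad \{q;q\}_k=\prod_{j=1}^k(1-jq).
\]
Since $\chi_\sigma(\Sym)=1/(q;q)_n$, Proposition~\ref{chevalley} gives
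\begin{equation}\label{classical}
\chi_\sigma(\HH)=(q;q)_n\,\chi_\sigma(\Pol).
\end{equation}

Let $m=m(\sigma)$ be the number of fixed points of $\sigma$. A word is
fixed by $\sigma$ exactly when all its letters are. So, as in Dicks and
Formanek \cite{DF},
\[
\chi_\sigma(\NC)=\frac1{1-mq}.
\]
Our first lemma only rewrites this trace. Its first formula is
\cite[Lemma 2]{BRZ}.

\begin{lem}[The character of $\NC$]\label{words}
\[
\frob(\NC)=\sum_{k=0}^n\frac{q^k}{\{q;q\}_k}\,h_{(n-k,1^k)}[X],
\qquad
\frac1{n!}\sum_{\sigma}\chi_\sigma(\NC)
=\sum_{k=0}^n\frac{q^k}{\{q;q\}_k}.
\]
\end{lem}

\begin{proof}
Let $(m)_k=m(m-1)\cdots(m-k+1)$ and $a_k=(m)_k\,q^k/\{q;q\}_k$. Then
$(1-mq)a_k=(1-kq)a_k-(1-(k+1)q)a_{k+1}$. Since $a_0=1$ and $a_{n+1}=0$,
summing gives
\[
\frac1{1-mq}=\sum_{k=0}^n\frac{q^k}{\{q;q\}_k}\,(m)_k .
\]
As a function of $\sigma$, $(m)_k$ is the character of the action of
$\Sn$ on $k$--tuples of distinct letters. This action is transitive with
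stabilizer $\mathfrak S_{n-k}$, so its character has Frobenius image
$h_{(n-k,1^k)}[X]$ and average $1$.
\end{proof}

For the Hausdorff derivatives we work in $\NC\otimes\Pol$, graded by
total degree and with the diagonal action of $\Sn$. The $\partial_i$ act
on the first factor and the $D_i$ on the second. The $\partial_i$ commute
with each other, because $[\partial_i,\partial_j]$ is a derivation that
kills every variable.

\begin{lem}[Exchanging the derivatives]\label{exchange}
There is an automorphism $\Theta$ of the graded $\Sn$--module
$\NC\otimes\Pol$ such that $\Theta\,\partial_i=D_i\,\Theta$ for all $i$.
\end{lem}

\begin{proof}
Let $x_j$ and $y_j$ act by multiplication on the left, and put
\[
U=\sum_{j=1}^n x_jD_j,\qquad V=\sum_{j=1}^n y_j\partial_j .
\]
These operators preserve the total degree and commute with $\Sn$. They
are nilpotent in each degree, since $U$ lowers the degree in the $y_j$
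and $V$ lowers the degree in the $x_j$. Thus $e^U$ and $e^V$ are
automorphisms of the graded module. By the Leibniz rule,
\[
[\partial_i,U]=D_i,\qquad [D_i,U]=0,\qquad
[D_i,V]=\partial_i,\qquad[\partial_i,V]=0 .
\]
Hence $\partial_iU^k=U^k\partial_i+kU^{k-1}D_i$ and
$D_iV^k=V^kD_i+kV^{k-1}\partial_i$, and therefore
\[
e^{-U}\,\partial_i\,e^{U}=\partial_i+D_i=e^{-V}D_i\,e^{V}.
\]
Take $\Theta=e^Ve^{-U}$.
\end{proof}

For the twisted derivatives, let $N_r$ be the component of degree $r$ of
$\NCHar$, so that $N_0=\QQ$. Let $\QQ X_n$ be the span of the variables.

\begin{lem}[Splitting off the last letter]\label{recursion}
For $r\ge1$, let
$E_r=\bigoplus_iN_{r-1}\,x_i\simeq N_{r-1}\otimes\QQ X_n$. Then
\[
E_r=N_r\oplus E_r^{\Sn}.
\]
In particular, $N_r$ contains no nonzero invariant.
\end{lem}

\begin{proof}
Let $f=\sum_if_ix_i$ be homogeneous of degree $r$. Consider the equations
$p(d)f=0$, for $p\in\NCSym^+$ homogeneous. Those with $\deg p>r$ always
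hold.

If $\deg p<r$, then $p(d)$ does not reach the last letter, and
$p(d)f=\sum_i(p(d)f_i)\,x_i$. Together these equations say that every
$f_i$ lies in $N_{r-1}$, that is, $f\in E_r$.

If $\deg p=r$, then $p(d)f=\langle p^*,f\rangle$, where the words are
orthonormal and $p^*$ is $p$ with every word reversed. Reversal maps
$\NCSym$ onto itself, so together these equations say that $f$ is
orthogonal to the invariants. Equivalently $\rho f=0$, since
$\rho=\frac1{n!}\sum_\sigma\sigma$ is the orthogonal projection onto the
invariants.

Thus $N_r$ is the kernel of the projection $\rho:E_r\to E_r^{\Sn}$.
\end{proof}

The main theorem follows by taking traces.

\begin{thm}[Briand, Rosas and Zabrocki, \cite{BRZ} Theorem 3]\label{main}
For every $n\ge1$,
\[
\frob(\MHar)=(q;q)_n\sum_{k=0}^n\frac{q^k}{\{q;q\}_k}\,h_{(n-k,1^k)}[X]
\]
and
\[
\frob(\NCHar)=\Bigl(\sum_{k=0}^n\frac{q^k}{\{q;q\}_k}\Bigr)^{-1}
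\sum_{k=0}^n\frac{q^k}{\{q;q\}_k}\,h_{(n-k,1^k)}[X].
\]
\end{thm}

\begin{proof}
As the $\partial_i$ commute, $p(\partial)$ depends only on the image of
$p$ under $x_i\mapsto y_i$. This map sends $\NCSym^+$ onto $\Sym^+$, as
one sees by averaging a preimage over $\Sn$. So in $\NC\otimes\Pol$ the
operators $p(\partial)$ with $p\in\Sym^+$ have common kernel
$\MHar\otimes\Pol$, while the operators $p(D)$ have common kernel
$\NC\otimes\HH$. By Lemma~\ref{exchange},
\begin{equation}\label{swap}
\Theta\bigl(\MHar\otimes\Pol\bigr)=\NC\otimes\HH .
\end{equation}
Take traces, use \eqref{classical}, and cancel $\chi_\sigma(\Pol)$, which
has constant term $1$. This gives
\begin{equation}\label{charM}
\chi_\sigma(\MHar)=(q;q)_n\,\chi_\sigma(\NC).
\end{equation}

Next let $c(q)=1-\sum_{r\ge1}\dim(E_r^{\Sn})\,q^r$. Taking traces in
Lemma~\ref{recursion} and summing over $r$, we get
$mq\,\chi_\sigma(\NCHar)=\chi_\sigma(\NCHar)-c(q)$, that is,
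\begin{equation}\label{charN}
\chi_\sigma(\NCHar)=c(q)\,\chi_\sigma(\NC).
\end{equation}
Average this over $\sigma$. The left side becomes $1$, because the only
invariants in $\NCHar$ are the constants. By Lemma~\ref{words},
\[
1=c(q)\sum_{k=0}^n\frac{q^k}{\{q;q\}_k}.
\]
Both formulas now follow from \eqref{charM}, \eqref{charN} and the
expression for $\frob(\NC)$ in Lemma~\ref{words}.
\end{proof}

Evaluating \eqref{charM} and \eqref{charN} at the identity gives the
graded dimensions.

\begin{cor}[The Hilbert series, \cite{BRZ} Corollary 4]
\[
\dim_q\MHar=\frac{(q;q)_n}{1-nq},\qquad
\dim_q\NCHar=\frac1{1-nq}
\Bigl(\sum_{k=0}^n\frac{q^k}{\{q;q\}_k}\Bigr)^{-1}.
\]
\end{cor}

\section{The enveloping algebra of the derived free Lie algebra}

Let
\[
\Ap=\bigcap_{i=1}^n\ker\partial_i\subseteq\NC .
\]
This is the realization of the enveloping algebra of the derived free Lie
algebra that is used in \cite{BRZ}; see \cite[1.6.5]{R}. Only the
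displayed description is needed below. The aim of this section is the
following statement.

\begin{thm}[\cite{BRZ}, Theorem 5]\label{factor}
As graded $\Sn$--modules, $\MHar\simeq\Ap\otimes\HH$.
\end{thm}

We first find the character of $\Ap$. For a symmetric function $F$ with
coefficients in $\QQ[[q]]$, let $F[X(1-q)]$ be the result of replacing
each power sum $p_j$ by $(1-q^j)p_j$.

\begin{thm}[The Frobenius series of $\Ap$, \cite{BRZ} Theorem 8]
\[
\frob(\Ap)=\sum_{k=0}^n\frac{q^k}{\{q;q\}_k}\,h_{(n-k,1^k)}[X(1-q)].
\]
\end{thm}

\begin{proof}
The automorphism $\Theta$ carries the common kernel of the $\partial_i$
onto that of the $D_i$. In other words,
\begin{equation}\label{constants}
\Theta\bigl(\Ap\otimes\Pol\bigr)=\NC\otimes1 .
\end{equation}
A commutative monomial is fixed by $\sigma$ exactly when its exponents
are constant on the cycles of $\sigma$. So for $\sigma$ of cycle type
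$\lambda$ we have $\chi_\sigma(\Pol)=\prod_j(1-q^{\lambda_j})^{-1}$, and
\eqref{constants} gives
\[
\chi_\sigma(\Ap)=\chi_\sigma(\NC)\prod_j(1-q^{\lambda_j}).
\]
Thus $\frob(\Ap)=\frob(\NC)[X(1-q)]$, and Lemma~\ref{words} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
By \eqref{classical}, \eqref{constants} and \eqref{charM},
\[
\chi_\sigma(\Ap\otimes\HH)=(q;q)_n\,\chi_\sigma(\Ap\otimes\Pol)
=(q;q)_n\,\chi_\sigma(\NC)=\chi_\sigma(\MHar).
\]
Modules with the same graded character are isomorphic.
\end{proof}

\section{An explicit isomorphism between $\Ap\otimes\HH$ and $\MHar$}

On $\Ap\otimes\Pol$ the map $\Theta$ has a closed form. Define the
symmetrization $\varphi:\Pol\to\NC$ by
\[
\varphi(y_{i_1}\cdots y_{i_r})
=\sum_{\pi\in\mathfrak S_r}x_{i_{\pi(1)}}\cdots x_{i_{\pi(r)}},
\]
and let $\Phi(a\otimes g)=\varphi(g)\,a$. The first assertion below is
due to Drensky \cite[Theorem 2.6]{D}. It is refined by a triangularity
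statement in \cite[Section 4]{BRZ}, which we neither use nor reprove.

\begin{prop}
The map $\Phi:\Ap\otimes\Pol\to\NC$ is an isomorphism of graded
$GL_n(\QQ)$--modules. It carries $\Ap\otimes\HH$ onto $\MHar$.
\end{prop}

\begin{proof}
Let $a\in\Ap$, and let $g\in\Pol$ be homogeneous of degree $r$. By
\eqref{constants}, $\Theta(a\otimes g)$ does not involve the $y_j$, so we
may compute it at $y=0$. Applying $e^V$ does not change a value at $y=0$.
Hence
\[
\Theta(a\otimes g)=e^{-U}(a\otimes g)\big|_{y=0}
=\frac{(-1)^r}{r!}\,U^r(a\otimes g)
=\frac{(-1)^r}{r!}\,\varphi(g)\,a\otimes1 .
\]
So $\Phi$ is the bijection \eqref{constants}, up to a nonzero scalar on
each homogeneous component of $\Pol$. It is $GL_n(\QQ)$--equivariant
because $\varphi$ and multiplication are.

For the second assertion, rescale $\Phi$ to the bijection
$\Psi(z)=(e^Uz)|_{y=0}$, where $z\in\Ap\otimes\Pol$. For $a$ and $g$ as
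above, $\Psi(a\otimes g)=\varphi(g)\,a/r!$. From
$\partial_ie^U=e^U(\partial_i+D_i)$ and $\partial_iz=0$ we obtain
$\partial_i\Psi=\Psi D_i$. Thus $\Psi$ maps the common kernel
$\Ap\otimes\HH$ of the $p(D)$, $p\in\Sym^+$, onto the common kernel
$\MHar$ of the $p(\partial)$. Since $\HH$ is graded, so does $\Phi$.
\end{proof}

\end{document}
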